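# TRIANGULAR SYSTEMS WITH A RECURSION OPERATOR, BUT AT MOST ONE HIGHER LOCAL SYMMETRY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that only finitely many of the systems $(u_t,v_t)=(u_m+v^2,\lambda v_m)$, with $m\ge6$ and $\lambda\ne0,1$, have a higher local symmetry, although each has a formal recursion operator. For $m=4,5$, all but finitely many have at most one. With an arbitrary quadratic source in place of $v^2$, we show that in each order Fokas's test "two symmetries imply infinitely many" fails for at most finitely many $\lambda$.

## 1. Introduction.

The subject of this paper is the family of evolution systems
$$u_t=u_m+K,\qquad v_t=\lambda v_m,\qquad m\ge2,\quad \lambda\in\mathbb C\setminus\{0,1\},\tag{1.1}$$
where $K\neq0$ is a quadratic form in $v,v_1,v_2,\dots$ with constant coefficients. By a symmetry we mean a pair of autonomous differential polynomials without constant term whose flow commutes with (1.1). Higher symmetries are those of order at least two, counted linearly independently modulo $(u_t,v_t)$.

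Bakirov [1] introduced the case $K=v^2$ and found a sixth order symmetry for $m=4$, $\lambda=1/5$. Bilge [2] constructed a formal recursion operator for every $m$ and $\lambda\neq1$, and recovered this symmetry from it. Sergyeyev [3] extended the construction to general $K$. Beukers, Sanders and Wang proved that Bakirov's system has no other higher symmetry [4], and determined the systems with $K=v^2$ that have infinitely many [5].

Fokas [6] conjectured that two higher symmetries of a two-component system imply infinitely many. Van der Kamp and Sanders [7,8] disproved this with a seventh order system of the form (1.1). Their computations indicated that one symmetry is common and two are rare. The later works [9,10,11] concern systems with infinite hierarchies. To our knowledge, the non-integrable systems (1.1) that have symmetries have been studied only one at a time, or with both orders in a bounded range.

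We will describe them up to finitely many exceptions, with no bound on the order of the symmetry. Let $\hat K(x,y)$ be the symbol of $K$, obtained from $v_iv_j\mapsto\frac12(x^iy^j+x^jy^i)$, and put
$$G=(x+y)^m-\lambda(x^m+y^m),\qquad \Gamma=\gcd(G,\hat K),\qquad \kappa=\Big[\frac{m-\deg\Gamma}{2}\Big].\tag{1.2}$$

**Theorem.** *For every $s\ge0$ there is a finite set $\Sigma_s$ of pairs $(m,\lambda)$ with the following property. If $\deg\Gamma\le s$ and $(m,\lambda)\notin\Sigma_s$, then (1.1) has*

- *infinitely many higher symmetries if $\kappa\le1$,*
- *at most one if $\kappa=2$,*
- *none if $\kappa\ge3$.*

The hypothesis $\deg\Gamma\le s$ holds for all $K$ when $m\le s$. It also holds for all $m$ when each term of $K$ contains at most $s$ derivatives. In both classes, therefore, Fokas's conjecture is true outside a finite set of pairs $(m,\lambda)$.

**Corollary.** *Let $K=v^2$. Only finitely many pairs $(m,\lambda)$ with $m\ge6$ admit a higher symmetry. In particular there is none when $m$ is large. For $m=4$ and $m=5$, all but finitely many $\lambda$ admit at most one, and infinitely many admit exactly one.*

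The proof follows the strategy of Pila and Zannier [12]. An unexpected symmetry makes $\lambda$ algebraic of large degree, and its conjugates give too many almost rational points on a transcendental curve. We count these points by the determinant method of Bombieri and Pila [13]. The counting of almost rational points in general is due to Habegger [14]. A related finiteness theorem for curves in tori is in [15].

## 2. Computation of the symmetries and the recursion operator.

The reduction in this section is due to [1,4,7]. We include it to fix the notation.

**Lemma 1.** *The symmetries of (1.1) are the linear combinations of pairs $(au_n+S,\,bv_n)$, with $S$ quadratic in the $v_j$, such that*
$$G\hat S=\hat K\,\big(a(x+y)^n-b(x^n+y^n)\big).\tag{2.1}$$

*Proof.* Write $D_t=\partial_0+\partial_1$, where $\partial_0$ is the linear flow and $\partial_1$ is the flow $(K,0)$. A symmetry $(\sigma,\eta)$ satisfies
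$$D_t\eta=\lambda D^m\eta,\qquad D_t\sigma=D^m\sigma+K'[\eta].$$
For $\mu\in\{1,\lambda\}$, the operator $\partial_0-\mu D^m$ preserves the degrees in $u$ and in $v$. It multiplies symbols by
$$\textstyle\sum x_i^m+\lambda\sum y_j^m-\mu\big(\sum x_i+\sum y_j\big)^m,$$
where the $x_i$ belong to the factors $u$ and the $y_j$ to the factors $v$. This polynomial is zero only for terms linear in $u$ when $\mu=1$, and for terms linear in $v$ when $\mu=\lambda$.

The derivation $\partial_1$ raises the degree and annihilates polynomials in the $v_j$. Solving degree by degree gives $\eta=E(D)v$ and $\sigma=A(D)u+S$, where
$$G\hat S=\hat K\,\big(A(x+y)-E(x)-E(y)\big).$$
This equation is solvable exactly when $G/\Gamma$ divides the last factor. Since $G/\Gamma$ is homogeneous, the condition splits by degrees. ∎

Set $x+y=1$ and $p=xy$, and define integer polynomials by
$$f_n(p)=x^n+y^n.$$
Throughout we write $c=1/\lambda$, $k=[m/2]$ and $N=[n/2]$, so that $\deg f_m=k$ and $\deg f_n=N$.

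The factor $x+y$ divides $G$ once if $m$ is odd, and not at all if $m$ is even. Apart from this factor, $G/\Gamma$ corresponds to a divisor $g(p)$ of $f_m(p)-c$ of degree $\kappa$. If $\kappa\le1$, then (2.1) has a solution with $b=1$ for every odd $n$. If $\kappa\ge2$, we must have $b\ne0$, and there is at most one symmetry of each order. A higher symmetry then requires
$$g\ \text{ divides }\ f_n-d\quad\text{for some } d\in\mathbb C,\quad n\ge2,\quad n\ne m.\tag{2.2}$$

The same condition governs the recursion operator of [2] for $K=v^2$. This operator is upper triangular, with diagonal entries $aD^j$, $bD^j$ and a pseudo-differential entry $B$ satisfying
$$B_t+\lambda BD^m-D^mB+2aD^jv-2bvD^j=0.$$
Let $x$ represent the derivatives of $v$, and $y$ those of the argument. Then $\hat B=2(a(x+y)^j-by^j)/G$. On symbols, the quadratic part of the image of $(u_t,v_t)$ is
$$\frac{a(x+y)^{m+j}-\lambda b\,(x^{m+j}+y^{m+j})}{G}.$$
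Thus the image is local exactly when it is a symmetry of order $m+j$ as in Lemma 1. The Corollary shows that for $m\ge6$ this happens in only finitely many systems, whatever the choice of $j\ge1$ and $(a,b)\ne(0,0)$.

## 3. Arithmetic lemmas.

We write $h$ for the absolute logarithmic height. The letters $C$ and $\delta$ denote positive constants, which may change from line to line. Three published results are used.

**(I)** (Baker's theorem, in the form of [16].) There is an absolute constant $C$ with the following property. If $\alpha\neq0$ is algebraic of degree at most $\Delta$, with $\Delta,q\ge2$ and $\alpha^q\ne1$, then
$$\log|\alpha^q-1|\ge-\Delta^C(1+h(\alpha))\log q.$$

**(II)** (Amoroso, Masser and Zannier [17, Section 1].) Let $\mathcal C$ be a curve and $V$ a subvariety of $\mathbb G_m^r$, both over $\overline{\mathbb Q}$. The points $P\in\mathcal C(\overline{\mathbb Q})$ such that $[n]P\in V$ for some $n$ with $[n]\mathcal C\not\subset V$ have bounded height. Here $[n]$ raises each coordinate to the $n$th power.

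**(III)** (Ihara, Serre and Tate [18].) Two multiplicatively independent rational functions on a curve are simultaneously roots of unity at only finitely many points.

We also need a packing inequality. Suppose that $c$ has degree $\Delta$, and that $I$ of its conjugates lie in $J$ discs of radius $r<1/2$. Then
$$\big(I^2/J-I\big)\log\frac1{2r}\le\Delta^2\big(2h(c)+\log2\big).\tag{3.1}$$
Indeed, at least $I^2/J-I$ ordered pairs of distinct conjugates share a disc. The discriminant of $c$ is a nonzero integer, and every difference satisfies $|c_i-c_j|\le2\max(1,|c_i|)\max(1,|c_j|)$. These facts give (3.1).

Put $x=e^\theta/(2\sinh\theta)$, so that $y=-e^{-\theta}/(2\sinh\theta)$ and $p=-1/(4\sinh^2\theta)$. Then
$$f_n=L_n(-p)^NV_n,\qquad (L_n,V_n)=\begin{cases}(2,\ \cosh n\theta),& n\text{ even},\\[2pt] \Big(n,\ \dfrac{\sinh n\theta}{n\sinh\theta}\Big),& n\text{ odd}.\end{cases}\tag{3.2}$$
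The function $\phi_n=\frac1{2N}\log V_n$, taken real for real $\theta$, is holomorphic for $|\theta|<1$, $\operatorname{Re}\theta>0$, and also for $|n\theta|\le1$. In the latter region
$$\phi_n=\mu_n\theta^2-\nu_n\theta^4+O(n^5|\theta|^6),\qquad(\mu_n,\nu_n)=\begin{cases}\big(\frac n2,\ \frac{n^3}{12}\big),&n\text{ even},\\[2pt] \big(\frac{n+1}6,\ \frac{(n+1)(n^2+1)}{180}\big),&n\text{ odd}.\end{cases}\tag{3.3}$$

**Lemma 2.** *Let $m,n\ge2$ be distinct. The equations $f_m(p)=f_m(p')$, $f_n(p)=f_n(p')$ have at most $mn$ solutions with $p\ne p'$, all algebraic. If $n>3m$, there is a positive integer $M_0\le n^C$, with $C$ absolute, such that $M_0p$ is an algebraic integer for every such solution.*

*Proof.* Let $M=2mn(kN)^2$, $w=1/(Mp)$ and $w'=1/(Mp')$. By (3.2), $V_n\in1+N^2w\,\mathbb Z[w]$. Hence $\psi_n=V_n^{1/N}\in1+w\,\mathbb Z[[w]]$, and likewise $\psi_m=V_m^{1/k}$. By (3.3),
$$\chi=\psi_n/\psi_m=1+\gamma w+\cdots\in\mathbb Z[[w]],\qquad\gamma=M(\mu_m-\mu_n)/2.$$

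Consider a solution in a complete non-archimedean field of characteristic zero, with $|w|<1$. A constant multiple of $f_m$ is a monic integer polynomial in $Mp$, so $|w'|=|w|$. Taking roots in the two equations gives
$$\frac{\psi_m(w')}{w'}=\zeta\,\frac{\psi_m(w)}{w},\qquad\frac{\psi_n(w')}{w'}=\zeta'\,\frac{\psi_n(w)}{w},\qquad\zeta^k=\zeta'^N=1.$$
Therefore $\chi(w')=(\zeta'/\zeta)\chi(w)$.

Suppose that $\gamma\ne0$ and $|w|<|kN\gamma|$. Then $|1-\zeta'/\zeta|=|\gamma||w'-w|$ lies strictly between $0$ and $|kN|$. This is impossible for a $kN$th root of unity, because the product of $1-\omega$ over the nontrivial ones is $kN$. Consequently
$$|w|\ge|kN\gamma|\quad\text{if }\gamma\ne0.\tag{3.4}$$

Now suppose that the curves $(f_l(p)-f_l(p'))/(p-p')=0$, for $l=m,n$, have a common component. Use the absolute value at a pole of $p$ on this component, which is trivial on $\mathbb C$. Then $|w|<1$, and (3.4) forces $\gamma=0$. This means that $\{m,n\}=\{2j,6j-1\}$ for some $j$, so $k$ and $N$ are coprime. The relation for $\chi$ gives $\zeta=\zeta'$, and hence $\zeta=1$. Since $w/\psi_m(w)$ is injective for $|w|<1$, we get $w=w'$, a contradiction.

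Bézout's theorem now gives the first assertion. If $n>3m$, then $\gamma\neq0$. Applying (3.4) at all finite places gives the second assertion, with $M_0=kN|\gamma|M$. ∎

In the next lemma all objects depend on an index, which is suppressed.

**Lemma 3.** *There is no sequence with $q\to\infty$ that satisfies the following conditions for a fixed $\delta\in(0,1)$.*

*(a) The functions $X=X_0+\varepsilon_1\tilde X$ and $Y=Y_0+\varepsilon_2\tilde Y$ are holomorphic and uniformly bounded on $|z|<2$. Here $X_0,Y_0$ and $\varepsilon_1,\varepsilon_2\neq0$ are constants, and $(\tilde X,\tilde Y)$ converges uniformly to a pair of algebraically independent functions.*

*(b) The number $c$ is algebraic of degree $\Delta\ge q^\delta$, and $\ell$ is an affine function. The quantities $h(c)$, $\log|\ell'|$, $\log|1/\varepsilon_1|$ and $\log|1/\varepsilon_2|$ are at most $q^{o(1)}$.*

*(c) At least $\delta\Delta$ conjugates of $c$ have the form $\ell(z)$, where $|z|\le1$ and both $X(z)$ and $Y(z)$ are within $\exp(-q^\delta)$ of $q^{-1}\mathbb Z$.*

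*Proof.* Choose $L$ so that the number $M=(L+1)(L+2)/2$ of monomials $X^iY^j$ of degree at most $L$ satisfies $\delta(M-1)>16L$. Cover $|z|\le1$ by $O(q^{\delta/4})$ discs of radius $q^{-\delta/8}$, and take $M$ of the points in (c) from one disc.

By Taylor expansion, the determinant of the monomials at these points is $O(q^{-\delta M(M-1)/16})$. Replacing the values of $X,Y$ by the nearby elements of $q^{-1}\mathbb Z$ changes it by $O(\exp(-q^\delta))$. The new determinant lies in $q^{-LM}\mathbb Z$, so it is zero for large $q$. Hence all the rational points arising from this disc lie on one curve of degree at most $L$.

Write the equation of this curve as $Q(\tilde X,\tilde Y)=0$, with largest coefficient of modulus one. By (b), at the points (c) of this disc,
$$|Q(\tilde X(z),\tilde Y(z))|\le\exp(-q^\delta/2).$$
By (a), every subsequence of the functions $Q(\tilde X,\tilde Y)$ has a further subsequence converging to a nonzero holomorphic function. Hurwitz's theorem and the minimum principle then show that, on $|z|\le1$, each of them is a monic polynomial of bounded degree times a function bounded away from zero. The points therefore lie in boundedly many discs of radius $\exp(-q^\delta/C)$.

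Altogether, at least $\delta\Delta$ conjugates lie in $O(q^{\delta/4})$ discs of radius $\exp(-q^\delta/C)$. Since $\Delta\ge q^\delta$, inequality (3.1) gives $q^{3\delta/4}=O(1+h(c))$. This contradicts (b). ∎

## 4. Existence of at most one local symmetry in a fixed order.

**Proposition 1.** *Fix $m\ge4$. Only finitely many $c\in\mathbb C$ have one of the following properties, where $n,n'\ge2$ are different from $m$.*

*(i) Some $f_n$ takes the same value at three distinct roots of $f_m-c$.*

*(ii) There are two distinct roots $p,p'$ of $f_m-c$ such that $f_l(p)=f_l(p')$ for two indices $l=n$ and $l=n'>n$.*

*Proof.* Let $F(x)=x^m+(1-x)^m$. The roots $\xi_1,\dots,\xi_{2k}$ of $F(x)=c$ are meromorphic functions on a connected compact Riemann surface over the $c$-line. Over $c=\infty$ they have poles of equal order. Since $F'(0)\neq0$, at a zero of one of them all the others are finite and nonzero. We first record two consequences.

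*(A) If $\alpha$ and $\beta$ are quotients of roots, formed with four distinct indices, then $\log\alpha$ and $\log\beta$ are algebraically independent.*

A loop around a zero of the numerator of $\alpha$ adds a nonzero period to $\log\alpha$ and leaves $\log\beta$ unchanged. The same holds with $\alpha$ and $\beta$ interchanged. A polynomial relation would thus vanish on an infinite rectangular grid, which proves (A). By (III), $\alpha$ and $\beta$ are simultaneously roots of unity for only finitely many $c$.

*(B) There are only finitely many $c$ for which three distinct roots have equal modulus.*

Otherwise, treating the complex conjugates of the roots as new variables, we obtain an irreducible algebraic curve on which $c$ is nonconstant and
$$F(\xi_i)=c,\qquad F(\xi_i')=c',\qquad\xi_1\xi_1'=\xi_2\xi_2'=\xi_3\xi_3'.$$
The functions $\xi_1,\xi_2,\xi_3$ are distinct, and so are $\xi_1',\xi_2',\xi_3'$. At a zero of $\xi_1$, both $\xi_2'/\xi_1'$ and $\xi_3'/\xi_1'$ vanish. If $c'$ has a pole there, this contradicts the equality of the orders. If not, then $\xi_2'$ and $\xi_3'$ both vanish, which contradicts $F'(0)\ne0$. This proves (B).

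Let $\mathcal B$ be the finite set consisting of $1$, the critical values of $F$, the exceptional values in (A) and (B), and the values of $c$ at which some $\xi_i/\xi_j$ with $i\ne j$ has zero derivative.

Suppose that there is a sequence of distinct $c\notin\mathcal B$ all satisfying (i), or all satisfying (ii). By Lemma 2, $n\to\infty$ and $c$ is algebraic of degree $\Delta\le mn$. The same lemma shows that the relation
$$x^n+(1-x)^n=x'^n+(1-x')^n$$
is not an identity on any component of $F(x)=F(x')$ other than $x'=x$ and $x'=1-x$. Apply (II) to the points $(x,1-x,x',1-x')$. It shows that $h(c)$ is bounded, so $\Delta\to\infty$ by Northcott's theorem.

Every conjugate of $c$ has the same property as $c$, with the same $n,n'$. By the height bound and (3.1), at least half of the conjugates eventually lie in a fixed compact set disjoint from $\mathcal B$. Around each point $c_0$ of this set choose a disc $c=c_0+\rho z$, $|z|\le2$, on which:

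- the roots are holomorphic and nonzero;
- the functions $\log(\xi_i/\xi_j)$, $i\neq j$, are bi-Lipschitz;
- $|\xi_i/\xi_j|\le e^{-\delta}$ whenever $|\xi_i(c_0)|<|\xi_j(c_0)|$.

Finitely many of the smaller discs $|z|\le1$ cover the compact set. After passing to a subsequence, a fixed positive proportion of the conjugates lie in one such disc and satisfy (i) or (ii) with the same branches. We work only with these conjugates. At them, quotients of roots have bounded height and degree $O(\Delta)$.

*Case (i).* There are three pairs of roots $(x_j,y_j)$ with equal sums $x_j^n+y_j^n$. Label them so that at $c_0$ we have $|y_j|\le|x_j|$ and $|x_1|\le|x_2|\le|x_3|$. By (B), $|x_1|<|x_3|$ at $c_0$. Hence $\alpha=y_3/x_3$ satisfies
$$|1+\alpha^n|\le2e^{-\delta n}.$$
If $|x_1|<|x_2|$ at $c_0$, then $\beta=y_2/x_2$ satisfies the same inequality. If $|x_1|=|x_2|$ at $c_0$, then (B) gives $|y_1|,|y_2|<|x_1|$ there, and $\beta=x_2/x_1$ satisfies $|1-\beta^n|\le2e^{-\delta n}$.

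In both cases $\alpha^{2n}-1$ and $\beta^{2n}-1$ are $O(e^{-\delta n})$. They are not both zero, because we are outside $\mathcal B$. Thus (I) gives $\Delta\ge n^\delta$. By (A), the data
$$q=2n,\qquad X=\frac{\log\alpha}{2\pi i},\qquad Y=\frac{\log\beta}{2\pi i},\qquad\ell(z)=c_0+\rho z\tag{4.1}$$
contradict Lemma 3.

*Case (ii).* Number the four roots involved by decreasing modulus at $c_0$. For large $n$ their relation forces $|\xi_1|=|\xi_2|$ at $c_0$, and then (B) gives $|\xi_3|<|\xi_1|$ there. By keeping half of the conjugates and relabelling if necessary, we may assume that $|\xi_4|\le|\xi_3|$ at each of them.

Put $\alpha=\xi_2/\xi_1$ and $\beta=\xi_4/\xi_3$. For a fixed sign $\epsilon$, the two relations read
$$1+\epsilon\alpha^l=\pm(\xi_3/\xi_1)^l\,(1+\epsilon\beta^l),\qquad l=n,n'.\tag{4.2}$$
Both sides are $O(e^{-\delta l})$. They are nonzero, since otherwise $\alpha$ and $\beta$ would both be roots of unity. Applying (I) with $l=n'$ gives $\Delta\ge n'^{\delta}$. As $\Delta\le mn$, it follows that $n'\le n^C$.

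Use the notation (4.1). For $l=n,n'$ there is $r_l\in\frac1{2l}\mathbb Z$ such that $\epsilon e^{2\pi ilr_l}=-1$ and
$$|1+\epsilon\alpha^l|=(1+o(1))\,2\pi l\,|X-r_l|.$$
The difference $r_n-r_{n'}$ is exponentially small in $n$ and has denominator at most $n^C$. Hence $r_n=r_{n'}=r$. It follows that $(n'-n)r\in\mathbb Z$ and that $|1+\epsilon\alpha^n|\le2|1+\epsilon\alpha^{n'}|$. Substituting this in (4.2), we obtain
$$|1+\epsilon\beta^n|\le4e^{-\delta(n'-n)}.\tag{4.3}$$

The number $r$ takes $O(n'-n)$ values. Our conjugates therefore lie in $O(n'-n)$ discs of radius $O(e^{-\delta n})$. By (3.1),
$$n'-n\ge\min(\Delta,n)/C\ge n^{\delta}.$$
Together with (4.3), this places $Y$, as well as $X$, within $\exp(-n^\delta)$ of $\frac1{2n}\mathbb Z$. Lemma 3 is again contradicted. ∎

## 5. Non-existence of local symmetries in large orders.

**Proposition 2.** *For every $s$ there is $m_0$ such that*
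$$\deg\gcd(f_m-c,\ f_n-d)<k-s$$
*whenever $m\ge m_0$, $n\ge2$, $n\ne m$, $c\ne0$ and $d\in\mathbb C$.*

*Proof.* Suppose that there is a sequence of counterexamples with $m\to\infty$. We pass to subsequences freely, and we fix the parities of $m$ and $n$. Let $g$ be the gcd, and call its roots *common*. At most $s$ roots of $f_m-c$ are not common.

The zeros of $F'=m(x^{m-1}-(1-x)^{m-1})$ are simple, so the roots of $f_m-c$ have multiplicity at most two. Thus there are two distinct common roots, and $c$ is algebraic by Lemma 2. Let $\Delta$ be its degree. Replacing each $c$ by any of its conjugates gives another sequence of counterexamples. The estimates below therefore hold uniformly over the conjugates.

*Step 1. We have $n\ge4m/3$.*

Regard $P=(f_m-c)/g$ and $Q=(f_n-d)/g$ as polynomials in $x$, with $y=1-x$. Put $l=\min(m,n)$. The identity $P(f_n-d)=Q(f_m-c)$ has the form
$$A_1x^l+A_2y^l=A_3,\qquad A_1=Px^{n-l}-Qx^{m-l},\quad A_2=Py^{n-l}-Qy^{m-l}.$$
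Since $\deg P\le2s$ and $n\ge m-2s-1$, the three polynomials $A_i$ have degree at most $r=|n-m|+O(1)$. Since $n\ne m$, the polynomials $A_1$ and $A_2$ are not both zero.

Suppose that $l>2r+1$, and differentiate $r+1$ times. The resulting derivative of $A_1x^l$ is divisible by $(xy)^{l-r-1}$ and has degree at most $l-1$, so it vanishes. This gives $A_1=0$, and likewise $A_2=0$. Hence $l\le2r+1$, which implies $n\ge3m/2-O(1)$.

*Step 2. We have $|c|^{1/m}=o(m)$.*

Otherwise, along a subsequence, $\rho=\frac12|L_m/c|^{1/(2k)}$ is $O(1/m)$. Put $\theta=\rho z$. By (3.2), the equation $f_m=c$ says that
$$\rho^{-1}\sinh(\rho z)\,e^{-\phi_m(\rho z)}$$
takes one of $2k$ equally spaced values on the unit circle. This function tends to $z$ locally uniformly in $\operatorname{Re}z>0$. Only $s$ roots can fail to be common. By Hurwitz's theorem, every point of the half circle $|z|=1$, $\operatorname{Re}z>0$ is therefore a limit of common roots.

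The moduli $|f_m|$ and $|f_n|$ are constant on the common roots. By (3.2), so is $\operatorname{Re}(\phi_n-\phi_m)$. Let $\Psi$ be any locally uniform limit of the functions $(\phi_n-\phi_m)(\rho z)$, after adding real constants and multiplying by positive constants. Then
$$\operatorname{Re}\Psi\ \text{ is constant on the half circle.}\tag{5.1}$$
We may assume that $m\rho\to t_1<\infty$ and $n\rho\to t_2\in[4t_1/3,\infty]$.

Suppose first that $t_2>0$. Subtract the value at $z=1$ and divide by $\rho$. The limit satisfies $\Psi'=\Omega_2-\Omega_1$, where
$$\Omega_j(z)=\tanh t_jz\qquad\text{or}\qquad\Omega_j(z)=\coth t_jz-\frac1{t_jz},$$
according to the parity. Here $\Omega_j=0$ if $t_j=0$, and $\Omega_j=1$ if $t_j=\infty$.

Since $\Psi$ is real on the positive axis, (5.1) says that $\Psi(z)+\Psi(1/z)$ is constant. Hence $\Psi'(z)=z^{-2}\Psi'(1/z)$, so the meromorphic function $\Psi'$ is holomorphic at infinity and vanishes there. But $t_2>t_1$, and the poles of $\Omega_j$ have spacing $\pi/t_j$. Thus $\Psi'$ either equals $1$ or has infinitely many poles, a contradiction.

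Suppose next that $t_2=0$. We claim that
$$\max\big(|\mu_n-\mu_m|/n,\ |\nu_n-\nu_m|/n^3\big)$$
is bounded away from zero. The ratio $\nu_l/\mu_l^3$ tends to $2/3$ for even $l$ and to $6/5$ for odd $l$. If both terms tended to zero, $m$ and $n$ would therefore have the same parity and $m/n$ would tend to $1$. This contradicts Step 1.

Now divide (3.3) by $\max(|\mu_n-\mu_m|\rho^2,|\nu_n-\nu_m|\rho^4)$. This quantity is at least $n^3\rho^4/C$, so the error term tends to zero. We obtain a nonzero limit $\Psi=az^2+bz^4$ with real $a,b$, which contradicts (5.1).

*Step 3. Two common roots are almost rational angles.*

Put $\theta=i\vartheta$. For $1\le j\le s+3$, let $\tau_j=\pi j$ if $m$ is odd, and $\tau_j=\pi(j-\frac12)$ if $m$ is even. Substituting $\vartheta=\frac{\tau_j}m(1+\frac Wm)$ in (3.2) gives
$$f_m=\pm\frac{2\sin(m\vartheta-\tau_j)}{(2\sin\vartheta)^m}=C_j\Phi_j(W),\qquad C_j=\pm\frac{2\tau_j}{m\,(2\sin(\tau_j/m))^{m}}.\tag{5.2}$$
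Here $\Phi_j(0)=0$, and $\Phi_j\to We^{-W}$ locally uniformly. For large $m$, $\Phi_j$ therefore has an inverse $W_j$ on the disc of radius $1/10$, with $W_j(0)=0$. It converges uniformly to the transcendental function $T$ defined by $Te^{-T}=z$, $T(0)=0$.

We have $|C_j|^{1/m}\sim m/(2\tau_j)$, so Step 2 gives $|c/C_j|^{1/m}\to0$. Since $c\neq0$, the equation $f_m=c$ has the roots
$$\vartheta_j=\frac{\tau_j}{m}\Big(1+\frac{W_j(c/C_j)}m\Big),\qquad0<\Big|\vartheta_j-\frac{\tau_j}m\Big|<e^{-m}.\tag{5.3}$$
At these roots $|x|\sim|y|\sim m/(2\tau_j)$ and $y/x=-e^{-2i\vartheta_j}$.

At least three of the roots (5.3) are common, say those with indices $j_1<j_2<j_3$. Estimating $d=x^n+y^n$ at $j_3$, we find
$$|1+(y/x)^n|\le2e^{-\delta n}\qquad\text{for }j=j_1,j_2.\tag{5.4}$$
For these two indices, $\vartheta_j/\pi$ is thus within $O(e^{-\delta n})$ of a number $r_j\in\frac1{2n}\mathbb Z$ such that $f_n$ vanishes at $\vartheta=\pi r_j$.

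*Step 4. We have $m=O(\log n)$, $h(c)=O(\log^2n)$ and $\Delta\ge n^\delta$.*

Suppose that $\log n=o(m)$ along a subsequence. The rational numbers $r_j$ and $\tau_j/(\pi m)$ differ by $O(e^{-\delta m})$, so they coincide. Then
$$f_n=\pm\frac{2\sin\big(n(\vartheta-\tau_j/m)\big)}{(2\sin\vartheta)^n}.$$
Comparing this with (5.2) and using (5.3), we obtain
$$\Big|\frac dc\Big|=(1+o(1))\,\frac nm\,|2\sin\vartheta_j|^{m-n},\qquad j=j_1,j_2.$$
This is impossible, because $|\sin\vartheta_{j_1}/\sin\vartheta_{j_2}|\to\tau_{j_1}/\tau_{j_2}<1$. Hence $m=O(\log n)$.

In particular $n>3m$, and Lemma 2 shows that $M_0^kc$ is an algebraic integer. By Step 2, all conjugates of $c$ have modulus at most $m^m$. Thus $h(c)=O(\log^2n)$. As $x$ is a root of $F-c$, the number $\alpha=y/x$ at $j_1$ has degree at most $m\Delta$ and height $O(\log^2n)$.

We claim that $\alpha$ is not a root of unity. Otherwise $\vartheta_{j_1}/\pi$ is rational, and by (5.3) its reduced denominator $l$ is at least $e^m/(2m)$. Since $p=\alpha/(1+\alpha)^2$, the value of $f_m$ at $\vartheta=\pi/l$ is then a conjugate of $c$. By (3.2) its modulus is at least $(l/2\pi)^{m-1}$ for large $m$, contrary to Step 2.

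Now (I) and (5.4) give $n\le C(m\Delta)^C\log^3n$, and hence $\Delta\ge n^\delta$.

*Step 5. The contradiction.*

Along a subsequence, a fixed positive proportion of the conjugates of $c$ have the same indices $j_1,j_2$. Put
$$q=2n,\qquad\ell(z)=C_{j_2}z/20,\qquad\varepsilon=C_{j_2}/C_{j_1}.$$
Then $|\varepsilon|^{1/m}\to\tau_{j_1}/\tau_{j_2}\in(0,1)$. Let $X=\vartheta_{j_1}/\pi$ and $Y=\vartheta_{j_2}/\pi$ be the functions of $z$ defined by (5.3) with $c$ replaced by $\ell(z)$. They have the form required in Lemma 3(a), with
$$\varepsilon_1=\frac{\varepsilon\tau_{j_1}}{\pi m^2},\quad\tilde X=\frac{W_{j_1}(\varepsilon z/20)}{\varepsilon}\to\frac z{20},\qquad\varepsilon_2=\frac{\tau_{j_2}}{\pi m^2},\quad\tilde Y=W_{j_2}\Big(\frac z{20}\Big)\to T\Big(\frac z{20}\Big).$$
The two limits are algebraically independent. Condition (b) follows from Step 4, and condition (c) from Step 3. This contradicts Lemma 3. ∎

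*Proof of the Theorem.* The case $\kappa\le1$ was settled in Section 2. Let $\kappa\ge2$, so that $m\geq4$ and every higher symmetry gives (2.2). We have $\kappa\ge k-s$. Hence Proposition 2 excludes all higher symmetries when $m\ge m_0$.

For $4\le m<m_0$, put $(m,\lambda)$ in $\Sigma_s$ if $c=1/\lambda$ is a critical value of $f_m$ or one of the values in Proposition 1. This defines a finite set. Outside it, $g$ has $\kappa$ distinct roots. A higher symmetry with $\kappa\ge3$ would give property (i). Two higher symmetries with $\kappa=2$ would have different orders and give property (ii). ∎

*Proof of the Corollary.* For $K=v^2$ we have $\Gamma=1$ and $\kappa=[m/2]$. It only remains to find infinitely many $\lambda$ with a higher symmetry for $m=4,5$. Examples of this kind appear in [7,8].

We have $f_4=1-4p+2p^2$ and $f_5=1-5p+5p^2$. The roots of $f_m-c$ are therefore $p_\pm=1\pm t$ with $c=2t^2-1$ when $m=4$, and $p_\pm=\frac12\pm t$ with $c=5t^2-\frac14$ when $m=5$. For $0<t<\frac14$,
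$$f_n(p_\pm)=2p_\pm^{n/2}\cos n\omega_\pm,\qquad\cos\omega_\pm=\frac1{2\sqrt{p_\pm}}.$$
On any interval of values of $t$, the function $\cos n\omega_+$ takes both values $1$ and $-1$ when $n$ is large and odd. Since $p_+>p_-$, the difference $f_n(p_+)-f_n(p_-)$ changes sign on that interval. Thus (2.1) is solvable for a dense set of $t$. By the Theorem, all but finitely many of the corresponding systems have exactly one higher symmetry. ∎

## 6. Conclusion.

Bakirov's example is typical of the systems with $K=v^2$ that have a higher symmetry in orders four and five. From order six on, the whole family contains only finitely many systems with a higher symmetry. The formal recursion operator exists in all these cases, and so does not distinguish between them. For general $K$, the number of higher symmetries is controlled by the single integer $\kappa$, outside a finite set of pairs $(m,\lambda)$.

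An exceptional set cannot be avoided. It contains the integrable system with $K=v^2$, $m=4$, $\lambda=-1$ of [5]. For $s\ge3$ it also contains the seventh order systems of [7]. Our proof does not list $\Sigma_s$ or give a numerical value for $m_0$. It also leaves open whether one finite set serves for all $s$ in the statement that two higher symmetries imply infinitely many.
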